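\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{introdefn}[introthm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\tS}{\widetilde{S}}
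\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\hphi}{\widehat{\varphi}}

\title[Rokhlin duality for groups and quantum groups]{On Rokhlin duality for locally compact groups and quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen, Neagu and Szab\'o showed that the abelian Rokhlin property is dual to pointwise strong approximate innerness.
We extend their theorem to actions of arbitrary locally compact groups on arbitrary \cstar-algebras.
The proof compares the invariant central sequences of a cocycle morphism with those of its crossed product, and it applies to quantum groups as well.
We show that the comparison map is always an isomorphism if and only if the quantum group is semi-regular.
We also construct an action of an adelic quantum group for which the Rokhlin duality fails at a central character of order two.
\end{abstract}

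\maketitle

\section*{Introduction}

Passing from an action to its dual tends to exchange freeness with innerness.
For \cstar-algebras, the model result is Izumi's duality between the Rokhlin property and approximate representability for finite abelian groups \cite[Lemma 3.8]{Izu04}.
It was extended to finite quantum groups in \cite{KT15}, to compact abelian groups in \cite{BS16}, and to coexact compact quantum groups and their discrete duals in \cite[Theorem 4.12]{BSV17}.

For groups that are neither compact nor discrete, the known dualities treat one character, or one group element, at a time.
Kishimoto proved such a result for flows on Kirchberg algebras \cite{Kis04}, and Masuda and Tomatsu did so for flows on von Neumann algebras \cite{MT16}.
The most general \cstar-algebraic result of this kind known to us is due to Christensen, Neagu and Szab\'o \cite[Theorem B]{CNS}.
It concerns an action $\alpha$ of a second-countable, locally compact, abelian group on a separable \cstar-algebra, and it says that either of $\alpha$ and $\ha$ has the abelian Rokhlin property exactly when the other is pointwise strongly approximately inner.

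Our first aim is to remove commutativity, second countability and separability from that theorem.
To state the result, we replace characters by irreducible representations, and we ask for invariance under centralisers.

\begin{introdefn}[Definition \ref{defn: Action}]
An action $\alpha\colon G\curvearrowright A$ of a locally compact group has the \emph{pointwise Rokhlin property} if for every irreducible unitary representation $\pi$ on a Hilbert space $H$, there are approximate unitaries $u\in\M(\K(H)\otimes A)$ that approximately commute with $A$ and satisfy $(\id\otimes\alpha_h)(u)\approx u(\pi(h)\otimes1)$.
It is \emph{pointwise strongly approximately inner} if every $\alpha_g$ is approximately implemented by approximate unitaries that are approximately fixed by the centraliser of $g$.
\end{introdefn}

The corresponding properties of the dual coaction are given in Definition~\ref{defn: Coaction}.
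In the setting of \cite{CNS}, all of these notions agree with the ones studied there (Remark~\ref{rmk: Abelian}).

\begin{introthm}[Theorem \ref{thm: Groups}]\label{thm: B}
Let $\alpha\colon G\curvearrowright A$ be a continuous action of any locally compact group on any \cstar-algebra, and let $\ha$ be the dual coaction on the reduced crossed product.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha$ is pointwise strongly approximately inner if and only if $\ha$ has the pointwise Rokhlin property.
\item $\alpha$ has the pointwise Rokhlin property if and only if $\ha$ is pointwise strongly approximately inner.
\end{enumerate}
Both equivalences hold separately for each group element and each unitary representation.
\end{introthm}

Our second aim is to determine how far this duality extends.
Each property above says that certain cocycle morphisms, in the sense of Szab\'o \cite{Sza21}, are approximately equivalent.
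This relation makes sense for any locally compact quantum group.
It is detected by a \cstar-algebra $F(\varphi,X)$ of approximately invariant, approximately central nets attached to a cocycle morphism $(\varphi,X)$.
We compare this algebra with the one attached to the induced map $\hphi$ between crossed products.

\begin{introthm}[Theorems \ref{thm: Iso} and \ref{thm: Necessity}, Corollary \ref{cor: Equivalence}]\label{thm: C}
For every locally compact quantum group $\G$, there are canonical embeddings $F(\varphi,X)\to F(\hphi,1)$.
They are all isomorphisms if and only if $\G$ is semi-regular.
In that case, two cocycle morphisms are approximately equivalent if and only if their crossed products are equivariantly approximately equivalent.
\end{introthm}

Locally compact groups, their duals, and all compact or discrete quantum groups are regular \cite{BS93}.
The quantum $E(2)$ group is semi-regular but not regular \cite{Baa95}.
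The arguments in \cite{BS16,BSV17,CNS} rest on Takesaki--Takai duality, which fails for non-regular quantum groups.
We prove instead an approximate form of Landstad's description \cite{Lan79} of the coefficient algebra inside a crossed product.
No exactness or amenability is needed.
Other characterisations of semi-regularity were found by Baaj, Skandalis and Vaes \cite[Section 5]{BSV03}, who also constructed the first quantum groups that are not semi-regular.
Using their examples, we show that without semi-regularity even the original form of the Rokhlin duality can fail.

\begin{introthm}[Theorem \ref{thm: Counterexample}]\label{thm: D}
There are a second-countable locally compact quantum group, a central character $\kappa$ of order two, and an injective action $\alpha$ on a separable \cstar-algebra such that the dual automorphism $\ha_\kappa$ is strongly approximately inner, but $\alpha$ does not have the Rokhlin property at $\kappa$.
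\end{introthm}

We do not know whether the last assertion of Theorem~\ref{thm: C} fails for every quantum group that is not semi-regular.

\section{Preliminaries}

\begin{notation}
Tensor products of \cstar-algebras are minimal, and $[Y]$ is the closed linear span of a set $Y$.
We regard a vector $\xi$ in a Hilbert space $H$ as an operator $\mathbb C\to H$, and write $\omega_\xi=\xi^*(\cdot)\xi$.
We usually suppress the index of a net.
For bounded nets $x=(x_i)$ and $y=(y_i)$, we write $x\approx y$ if $\|x_i-y_i\|\to0$.
A relation such as $xz\approx0$ or $[x,z]\approx 0$ passes from a set of elements $z$ to its closed linear span, and then holds uniformly on compact subsets of that span.
We use this throughout.
\end{notation}

\subsection{Quantum groups}

We refer to \cite{KV00,KV03} for the following facts; see also \cite[Section 1]{BSV17}.
Let $\G$ be a locally compact quantum group, $L=L^2(\G)$ and $\K=\K(L)$.
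Let $S,\hS\subseteq\mathcal B(L)$ be the reduced \cstar-algebras of $\G$ and of its dual.
The left regular unitary $W\in\M(S\otimes\hS)$ satisfies
\[
\hS=[(\omega\otimes\id)(W)\mid\omega\in\mathcal B(L)_*],\qquad \Delta(f)=W^*(1\otimes f)W\quad(f\in S).
\]
We let $\widehat\G$ be given by $\hS$ and $\widehat\Delta(s)=W(s\otimes1)W^*$, which is opposite to the comultiplication used in \cite{KV00}.

Let $J$ be the modular conjugation of the left Haar weight and put $\tS=JSJ$.
One has $J\hS J=\hS$.
Let $V\in\M(\K\otimes S)$ be the right regular unitary, and let $Z\in\M(\K\otimes\tS)$ be the flip of $(J\otimes J)W(J\otimes J)$.
The slices $(\omega\otimes\id)(Z^*)$ are dense in $\tS$, and $(\id\otimes\Delta)(V)=V_{12}V_{13}$.
For $f\in S$ and $s\in\hS$,
\begin{equation}\label{eq: VZ}
\begin{aligned}
V(f\otimes1)V^*&=\Delta(f),& V(s\otimes1)V^*&=s\otimes1,\\
Z(1\otimes f)Z^*&=1\otimes f,& Z(1\otimes s)Z^*&=\widehat\Delta(s).
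\end{aligned}
\end{equation}
Since $S$ and $\hS$ generate $\mathcal B(L)$ as a von Neumann algebra, we obtain
\begin{equation}\label{eq: Kac}
V(T\otimes1)V^*=W^*Z(1\otimes T)Z^*W\qquad(T\in\mathcal B(L)).
\end{equation}
This is a form of the irreducibility relation of \cite[Section 6]{BS93}.

The spaces $[S\hS]$ and $[\tS\hS]=J[S\hS]J$ are \cstar-algebras acting irreducibly on $L$.
The quantum group $\G$ is \emph{semi-regular} if they contain $\K$, and \emph{regular} if they equal $\K$; see \cite[Proposition 2.6]{BSV03}.

\subsection{Actions and cocycle morphisms}

An \emph{action} of $\G$ on a \cstar-algebra $A$ is a nondegenerate $*$-homomorphism $\alpha\colon A\to\M(S\otimes A)$ such that $(\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha$ and $[\alpha(A)(S\otimes1)]=S\otimes A$.
We do not require injectivity.
It is automatic when $\G$ is coamenable, and the extra generality matters only in Theorem~\ref{thm: Necessity}.

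The reduced crossed product is the nondegenerate \cstar-subalgebra $A\rtimes_\alpha\G=[(\hS\otimes1)\alpha(A)]$ of $\M(\K\otimes A)$.
It carries the dual action of $\widehat\G$, given by $\ha(x)=Z_{12}x_{23}Z_{12}^*$.
Checking on $\alpha(A)$ and $\hS\otimes1$, we see that
\begin{equation}\label{eq: Fixed}
(\id\otimes\alpha)(x)=V_{12}x_{13}V_{12}^*\qquad(x\in\M(A\rtimes_\alpha\G)).
\end{equation}

\begin{defn}[cf.\ \cite{Sza21}]
A \emph{cocycle morphism} $(\varphi,X)\colon(C,\gamma)\to(A,\alpha)$ consists of a nondegenerate $*$-homomorphism $\varphi\colon C\to\M(A)$ and a unitary $X\in\M(S\otimes A)$ such that
\[
(\Delta\otimes\id)(X)=(\id\otimes\alpha)(X)X_{23},\qquad \alpha\circ\varphi=\Ad(X)\circ(\id\otimes\varphi)\circ\gamma.
\]
\end{defn}

Given a cocycle morphism, we write
\[
\beta=\Ad(X^*)\circ\alpha,\qquad D=(\id\otimes\varphi)(C\rtimes_\gamma\G)=[(\hS\otimes1)\beta\varphi(C)].
\]
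The density condition for $\gamma$ yields
\begin{equation}\label{eq: Density}
\begin{gathered}
[\beta\varphi(C)(S\otimes1)]=S\otimes\varphi(C),\\
[D(\K\otimes1)]=[\beta\varphi(C)(\K\otimes1)]=\K\otimes\varphi(C).
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma: Induced}
The formula $\hphi=\Ad(X)\circ(\id\otimes\varphi)$ defines a nondegenerate, $\widehat\G$-equivariant $*$-homomorphism $C\rtimes_\gamma\G\to\M(A\rtimes_\alpha\G)$.
It is injective if $\varphi$ is.
\end{lemma}

\begin{proof}
We have $\hphi(\gamma(c))=\alpha(\varphi(c))$.
The cocycle identity gives
\[
X_{23}W_{12}X_{23}^*=W_{12}(\id\otimes\alpha)(X),
\]
which is a unitary multiplier of $\K\otimes(A\rtimes_\alpha\G)$.
Slicing the first leg shows that $X(\hS\otimes1)X^*$ is a nondegenerate subalgebra of $\M(A\rtimes_\alpha\G)$.
The same is true of $\alpha\varphi(C)$, so $\hphi$ is well-defined and nondegenerate.
It is equivariant because $Z_{12}$ commutes with $X_{23}$.
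The last claim is clear from the formula.
\end{proof}

For a locally compact group $G$, we have $S=C_0(G)$, $\hS=\mathrm C_r^*(G)$ and $\alpha(a)(g)=\alpha_{g^{-1}}(a)$.
We then view $A$ inside $\M(A\rtimes_\alpha G)$ and denote the canonical unitaries by $\lambda_g^\alpha$.
The formula $X(g)=w_{g^{-1}}^*$ identifies our cocycles with the usual strictly continuous $\alpha$-cocycles $w$.
In these terms, $\Ad(w_g)\alpha_g\varphi=\varphi\gamma_g$ and $\hphi(c\lambda_g^\gamma)=\varphi(c)w_g\lambda_g^\alpha$.

\subsection{Central sequence algebras}

The following is an equivariant version of Kirchberg's relative central sequence algebra \cite{Kir06}.
We use nets in order to cover nonseparable algebras.

\begin{defn}
Fix a directed set $I$ and a cocycle morphism $(\varphi,X)$.
Let $E(\varphi,X)$ consist of the bounded nets $y=(y_i)_{i\in I}$ in $\M(A)$ such that
\[
[y,\varphi(c)]\approx0,\qquad (\beta(y)-1\otimes y)z\approx0\approx z(\beta(y)-1\otimes y)
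\]
for all $c\in C$ and $z\in S\otimes\varphi(C)$.
Let $N(\varphi)$ consist of the bounded nets with $y\varphi(c)\approx0\approx\varphi(c)y$ for all $c\in C$.
We set $F(\varphi,X)=E(\varphi,X)/N(\varphi)$.
\end{defn}

For $y\in E(\varphi,X)$, the net $1\otimes y$ approximately commutes with $S\otimes\varphi(C)$.
It follows that $E(\varphi,X)$ is a unital \cstar-algebra.
By \eqref{eq: Density}, it contains $N(\varphi)$, which is then a closed ideal.

\begin{defn}\label{defn: Equivalence}
Two cocycle morphisms $(\varphi,X),(\psi,Y)\colon(C,\gamma)\to(A,\alpha)$ are \emph{approximately equivalent}, written $(\varphi,X)\sim(\psi,Y)$, if there is a bounded net $u$ in $\M(A)$ such that for all $c\in C$ and $f\in S$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u\varphi(c)\approx\psi(c)u$;
\item $(u^*u-1)\varphi(c)\approx0\approx(uu^*-1)\psi(c)$;
\item $(Y^*\alpha(u)X-1\otimes u)(f\otimes\varphi(c))\approx0$.
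\end{enumerate}
\end{defn}

For a group, with cocycles $w,w'$ corresponding to $X,Y$, condition (c) says that $(w'_g\alpha_g(u)w_g^*-u)\varphi(c)\approx0$ uniformly for $g$ in compact sets.
The next lemma is an instance of Connes' $2\times2$ matrix trick.
It shows in particular that $\sim$ is symmetric.

\begin{lemma}\label{lemma: Matrix}
Consider the cocycle morphism $(\varphi\oplus\psi,X\oplus Y)$ into $M_2(A)$.
Then $(\varphi,X)\sim(\psi,Y)$ if and only if, for some directed set, the matrix units $e_{11}$ and $e_{22}$ are Murray--von Neumann equivalent in $F(\varphi\oplus\psi,X\oplus Y)$.
\end{lemma}

\begin{proof}
A partial isometry from $e_{11}$ to $e_{22}$ is represented by a net $u\otimes e_{21}$, and $u$ satisfies (a)--(c).
For the converse, it only remains to check the version of (c) with multiplication on the left.
Put $u'=Y^*\alpha(u)X$, $z_0=f\otimes\varphi(c)$ and $z=f\otimes\psi(c)$.
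By (a)--(c), we have $z\approx(1\otimes u)z_0(1\otimes u^*)\approx u'z_0(1\otimes u^*)$.
As $u^*u-1\in N(\varphi)$, we get
\[
u'^*z\approx\beta(u^*u)z_0(1\otimes u^*)\approx z_0(1\otimes u^*)\approx(1\otimes u^*)z.
\]
Taking adjoints gives the required relation.
\end{proof}

\section{The pointwise Rokhlin property}

In this section, $\alpha\colon G\curvearrowright A$ is a continuous action of a locally compact group.
We put $B=A\rtimes_\alpha G$ and $\delta=\ha$, so that $\delta(a\lambda_h^\alpha)=\lambda_h\otimes a\lambda_h^\alpha$.
We call a bounded net $u$ \emph{approximately unitary on} a \cstar-algebra $C$ if $(u^*u-1)c\approx0\approx(uu^*-1)c$ for all $c\in C$.

\begin{defn}\label{defn: Action}
Let $g\in G$ have centraliser $G_g$, and let $\pi$ be a strongly continuous unitary representation of $G$ on $H$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha$ is \emph{strongly approximately inner at $g$} if there is a net $v$ in $\M(A)$, approximately unitary on $A$, such that for all $a\in A$,
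\[
va\approx\alpha_g(a)v,\qquad(\alpha_h(v)-v)a\approx0,
\]
uniformly for $h$ in compact subsets of $G_g$.
\item $\alpha$ has the \emph{Rokhlin property at $\pi$} if there is a net $u$ in $\M(\K(H)\otimes A)$, approximately unitary on $1\otimes A$, such that for all $a\in A$,
\[
[u,1\otimes a]\approx0,\qquad\big((\id\otimes\alpha_h)(u)-u(\pi(h)\otimes1)\big)(1\otimes a)\approx0,
\]
uniformly for $h$ in compact subsets of $G$.
\end{enumerate}
We add the word \emph{pointwise} if the condition holds for every $g$, respectively for every irreducible $\pi$.
\end{defn}

The dual notions need some notation.
Let $\delta_\pi\colon B\to\M(\K(H)\otimes B)$ be given by $\delta_\pi(a\lambda_h^\alpha)=\pi(h)\otimes a\lambda_h^\alpha$.
This is the map induced by the cocycle morphism
\begin{equation}\label{eq: PiMorphism}
(1\otimes\id_A,\pi\otimes1)\colon(A,\alpha)\to(\K(H)\otimes A,\id\otimes\alpha).
\end{equation}
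It depends only on $(B,\delta)$, since $(\id\otimes\delta)\delta_\pi=(\Delta_\pi\otimes\id)\delta$, where $\Delta_\pi(\lambda_h)=\pi(h)\otimes\lambda_h$.
We also write $\delta$ for the coaction on $\K(H)\otimes B$ that is trivial on $\K(H)$.

For $g\in G$, put $\Omega=G/G_g$, and write $g_x=hgh^{-1}$ for $x=hG_g\in\Omega$.
Choose a quasi-invariant measure on $\Omega$ with continuous Radon--Nikodym cocycle \cite[Section 2.6]{Fol}, and let $\rho$ be the quasi-regular representation on $L^2(\Omega)$.
Set
\[
B_g=[(C_0(\Omega)\otimes1)\delta_\rho(B)]\subseteq\M(\K(L^2(\Omega))\otimes B).
\]
This is a twisted tensor product of $C_0(\Omega)$ and $B$, of the kind used in \cite{BSV17}.
Let $\gamma$ be the diagonal action on $C_0(\Omega,A)$.
The inclusion of $C_0(\Omega,A)$ in $\M(\K(L^2(\Omega))\otimes A)$ and the cocycle $\rho\otimes1$ form a cocycle morphism.
Lemma~\ref{lemma: Induced} therefore gives an equivariant isomorphism
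\begin{equation}\label{eq: Bg}
(C_0(\Omega,A)\rtimes_\gamma G,\widehat\gamma)\cong(B_g,\delta).
\end{equation}
Finally, let $\lambda_\Omega\in\M(\mathrm C_r^*(G)\otimes C_0(\Omega))$ be the function $x\mapsto\lambda_{g_x}$.

\begin{defn}\label{defn: Coaction}
Let $g$ and $\pi$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\delta$ has the \emph{Rokhlin property at $g$} if there is a net $u$ in $\M(B_g)$, approximately unitary on $B_g$, such that
\[
[u,b]\approx0,\qquad(\delta(u)-(1\otimes u)\lambda_\Omega)z\approx0
\]
for all $b\in B_g$ and $z\in\mathrm C_r^*(G)\otimes B_g$.
\item $\delta$ is \emph{strongly approximately inner at $\pi$} if $(1\otimes\id_B,1)\sim(\delta_\pi,1)$.
That is, $\delta_\pi$ is approximately implemented by an approximately $\delta$-invariant net in $\M(\K(H)\otimes B)$.
\end{enumerate}
The word \emph{pointwise} is used as in Definition~\ref{defn: Action}.
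\end{defn}

For discrete $G$, one may think of $u$ in (i) as a family $(u_k)$ indexed by the conjugacy class of $g$, where $u_k$ has degree $k$ and $bu_k\approx u_{hkh^{-1}}b$ for $b$ of degree $h$.
No relation of the form $u_ku_l\approx u_{kl}$ is imposed.

\begin{rmk}\label{rmk: Abelian}
Suppose that $G$ is abelian.
Then the irreducible representations are the characters, $\Omega$ is a point, and $\delta_\chi=\ha_\chi$.
Thus Definition~\ref{defn: Coaction} is Definition~\ref{defn: Action} for the dual action of $\widehat G$.

If in addition $G$ is second-countable and $A$ is separable, we recover the notions of \cite{CNS}.
Indeed, only countably many conditions are involved, so we can use sequences.
Choose an approximately invariant approximate unit $(e_n)$ of $A$ \cite[Lemma 1.4]{Kas88}, and put $m(t)=\min(1,t^{-1/2})$.
Given $(v_n)$ as in Definition~\ref{defn: Action}(i), pass to a sufficiently fast subsequence and replace $v_n$ by $v_nm(v_n^*v_n)e_n$.
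This gives contractions in $A$ with the same properties and with $\|\alpha_h(v_n)-v_n\|\to0$ locally uniformly, as required in \cite{CNS}.
The converse is immediate.
The same replacement turns a sequence as in Definition~\ref{defn: Action}(ii) into a unitary $\chi$-eigenvector in Kirchberg's algebra $F_\infty(A)$.
Conversely, if $(u_n)$ represents such an eigenvector, then each $(u_na)_n$ is a continuous element of the sequence algebra.
The eigenvalue relation therefore holds locally uniformly by \cite[Theorem 2]{Bro00}; see \cite[Subsection 1.1]{CNS}.
\end{rmk}

\begin{rmk}
Both properties occur for every $G$.
The translation action on $C_0(G)$ has the Rokhlin property at every $\pi$, as witnessed by $u(h)=\pi(h)^*$.
The same matrices show that Rokhlin actions of compact groups have the pointwise Rokhlin property.
Actions implemented by unitary representations in $\M(A)$ are pointwise strongly approximately inner, and so are approximately representable actions of discrete groups.
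\end{rmk}

Define an equivariant automorphism $\theta$ of $(C_0(\Omega,A),\gamma)$ by $\theta(f)(x)=\alpha_{g_x}(f(x))$.

\begin{lemma}\label{lemma: Theta}
The action $\alpha$ is strongly approximately inner at $g$ if and only if $(\id,1)\sim(\theta,1)$.
\end{lemma}

\begin{proof}
The multipliers of $C_0(\Omega,A)$ are the bounded, strictly continuous functions $\Omega\to\M(A)$.
If $u$ witnesses $(\id,1)\sim(\theta,1)$, then its value at the coset $G_g$ satisfies Definition~\ref{defn: Action}(i).

Conversely, let $v$ be as in that definition, and let $a\in A$.
All relations below are uniform for $h,t$ in compact subsets of $G$ and $k$ in compact subsets of $G_g$.
The net $\alpha_h(v)$ is approximately unitary on $A$, and
\[
\alpha_h(v)a\approx\alpha_{hgh^{-1}}(a)\alpha_h(v),\qquad\alpha_{hk}(v)a\approx\alpha_h(v)a.
\]
Since $\alpha_{hk}(v)$ and $\alpha_h(v)$ approximately implement the same automorphism, we also have $a\alpha_{hk}(v)\approx a\alpha_h(v)$.

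Choose a Bruhat function $b\colon G\to[0,\infty)$ \cite[Section 2.6]{Fol}.
Thus $b$ is continuous, its support meets $KG_g$ in a compact set whenever $K$ is compact, and $\int_{G_g}b(hk)\,dk=1$ for all $h$.
The strict integral
\[
u(hG_g)=\int_{G_g}b(hk)\alpha_{hk}(v)\,dk
\]
defines a bounded net of multipliers of $C_0(\Omega,A)$.
It satisfies $u(hG_g)a\approx\alpha_h(v)a$ and $au(hG_g)\approx a\alpha_h(v)$.
Every compact subset of $\Omega$ lies in the image of a compact subset of $G$, so conditions (a) and (b) of Definition~\ref{defn: Equivalence} follow.
Condition (c) follows from $\alpha_t(u(t^{-1}hG_g))a\approx\alpha_h(v)a\approx u(hG_g)a$.
\end{proof}

\begin{lemma}\label{lemma: ThetaDual}
The coaction $\delta$ has the Rokhlin property at $g$ if and only if $(\widehat\theta,1)\sim(\id,1)$.
\end{lemma}

\begin{proof}
We use the identification \eqref{eq: Bg}.
Let $\Lambda\in\M(C_0(\Omega)\otimes B)$ be the unitary $x\mapsto\lambda_{g_x}^\alpha$.
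It commutes with each $\rho(h)\otimes\lambda_h^\alpha$ and implements $\theta$ on $C_0(\Omega,A)$.
Hence $\widehat\theta=\Ad(\Lambda)$.

We claim that $\Lambda\in\M(B_g)$.
The operators on the Hilbert module $L^2(\Omega)\otimes B$ of the form
\[
(T\zeta)(x)=\int_G k(h,x)\lambda_h^\alpha\zeta(h^{-1}x)\,dh,\qquad k\in C_c(G\times\Omega,A),
\]
are dense in $B_g$.
As $g_x$ fixes $x$, the operator $\Lambda^{\pm1}T$ has the same form, with kernel $\alpha_{g_x}^{\pm1}(k(g_x^{\mp1}h,x))$.
This proves the claim.

Now let $u$ be a bounded net in $\M(B_g)$ and put $w=u\Lambda^*$.
Then $w$ is approximately unitary on $B_g$ if and only if $u$ is.
Since $\delta(\Lambda)=\lambda_\Omega(1\otimes\Lambda)=(1\otimes\Lambda)\lambda_\Omega$, we have
\[
w\widehat\theta(b)-bw=[u,b]\Lambda^*,\qquad \delta(w)-1\otimes w=(\delta(u)-(1\otimes u)\lambda_\Omega)\delta(\Lambda)^*.
\]
Thus $w$ witnesses $(\widehat\theta,1)\sim(\id,1)$ exactly when $u$ satisfies Definition~\ref{defn: Coaction}(i).
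\end{proof}

\section{Duality for groups and quantum groups}

We first compare the two central sequence algebras, formed over the same directed set.
Theorem~\ref{thm: B} will then follow from the lemmas above.

\begin{theorem}\label{thm: Iso}
Let $\G$ be a locally compact quantum group and let $(\varphi,X)\colon(C,\gamma)\to(A,\alpha)$ be a cocycle morphism.
Then $y\mapsto\alpha(y)$ induces an injective unital $*$-homomorphism
\[
\Theta\colon F(\varphi,X)\to F(\hphi,1).
\]
If $\G$ is semi-regular, then $\Theta$ is an isomorphism.
\end{theorem}

\begin{proof}
Conjugation by $X^*$ sends $\alpha(y)$ to $\beta(y)$ and the image of $\hphi$ onto $D$.
We use this repeatedly.
Throughout, $c$ denotes an element of $\varphi(C)$.

\emph{The map $\Theta$ is well-defined.}
Let $y\in E(\varphi,X)$.
The net $\alpha(y)$ is fixed by $\ha$, and $[\beta(y),\beta(c)]\approx0$.
The cocycle identity gives $(\id\otimes\beta)\beta=(\Delta\otimes\id)\beta$.
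Applying $\id\otimes\beta$ to $(\beta(y)-1\otimes y)(f\otimes c)\approx0$ therefore yields
\[
\big(W_{12}^*\beta(y)_{23}W_{12}-\beta(y)_{23}\big)(f\otimes\beta(c))\approx0\qquad(f\in S).
\]
Multiply by $W_{12}$ on the left and slice the first leg.
This gives $[\beta(y),s\otimes1]\beta(c)\approx0$ for $s\in\hS$.
Hence $\beta(y)$ approximately commutes with $D$, and $\alpha(y)\in E(\hphi,1)$.
If $y\in N(\varphi)$, then $\alpha(y)\in N(\hphi)$, because $D=[\beta\varphi(C)(\hS\otimes1)]=[(\hS\otimes1)\beta\varphi(C)]$.

\emph{The map $\Theta$ is injective.}
Let $y\in E(\varphi,X)$ with $\beta(y)d\approx0$ for all $d\in D$.
By \eqref{eq: Density}, we have $\beta(y)(k\otimes c)\approx0$ for $k\in\K$.
Since $\K=[S\K]$, approximate invariance gives $k\otimes yc\approx0$.
Thus $cy\approx yc\approx0$.

\emph{The map $\Theta$ is surjective if $\G$ is semi-regular.}
Let $x\in E(\hphi,1)$ and put $t=X^*xX$, a bounded net in $\M(\K\otimes A)$.
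Since $Z_{12}$ commutes with $X_{23}$ and $\K=[\hS\K]$, we have
\begin{equation}\label{eq: t}
[t,d]\approx0,\qquad Z_{12}t_{23}Z_{12}^*z\approx t_{23}z\qquad(d\in D,\ z\in\K\otimes D).
\end{equation}
The cocycle identity reads $V_{12}X_{13}V_{12}^*=(\id\otimes\alpha)(X)X_{23}$.
Together with \eqref{eq: Fixed} and \eqref{eq: Kac}, it gives the exact identities
\begin{equation}\label{eq: TwoWays}
(\id\otimes\beta)(t)=V_{12}t_{13}V_{12}^*=W_{12}^*Z_{12}t_{23}Z_{12}^*W_{12}.
\end{equation}
Fix a unit vector $\xi\in L$, let $p=\xi\xi^*$, and define a bounded net in $\M(A)$ by
\[
y=(\omega_\xi\otimes\id)(t).
\]

We first show that $\alpha(y)-x\in N(\hphi)$.
For $d\in D$, the element $z=W_{12}(p\otimes d)$ belongs to $\K\otimes D$.
By \eqref{eq: t} and the last expression in \eqref{eq: TwoWays},
\[
(\id\otimes\beta)(t)(p\otimes d)\approx W_{12}^*t_{23}z\approx W_{12}^*zt_{23}=p\otimes dt\approx p\otimes td.
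\]
Slicing by $\omega_\xi$ gives $\beta(y)d\approx td$.
The same argument for $x^*$ gives $d\beta(y)\approx dt$, as required.

It remains to show that $y\in E(\varphi,X)$.
By \eqref{eq: t}, we have $t_{23}Z_{12}^*(k\otimes d)\approx Z_{12}^*t_{23}(k\otimes d)$ for $k\in\K$ and $d\in D$.
Slicing the first leg yields
\[
t(f'\otimes1)d\approx(f'\otimes1)td\approx(f'\otimes1)dt\qquad(f'\in\tS).
\]
So $t$ approximately commutes with $[(\tS\hS\otimes1)\beta\varphi(C)]$.
By semi-regularity and \eqref{eq: Density}, this space contains $\K\otimes\varphi(C)$.
Slicing $[t,p\otimes c]\approx0$ gives $[y,c]\approx0$.
Moreover, for $\eta,\zeta\in L$ and $c_1,c_2\in\varphi(C)$,
\[
t(\eta\zeta^*\otimes c_1c_2)\approx(\eta\xi^*\otimes c_1)\,t\,(\xi\zeta^*\otimes c_2)=\eta\zeta^*\otimes c_1yc_2\approx\eta\zeta^*\otimes yc_1c_2.
\]
It follows that $t_{13}z\approx(1\otimes1\otimes y)z$ for all $z\in\K\otimes S\otimes\varphi(C)$.
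We apply this to $z=V_{12}^*(p\otimes f\otimes c)$ with $f\in S$.
By the middle expression in \eqref{eq: TwoWays},
\[
(\id\otimes\beta)(t)(p\otimes f\otimes c)=V_{12}t_{13}z\approx V_{12}(1\otimes1\otimes y)z=p\otimes f\otimes yc.
\]
Slicing by $\omega_\xi$ gives $\beta(y)(f\otimes c)\approx f\otimes yc$.
The same holds for $y^*$, so $y\in E(\varphi,X)$.
\end{proof}

\begin{cor}\label{cor: Equivalence}
If $(\varphi,X)\sim(\psi,Y)$, then $(\hphi,1)\sim(\widehat\psi,1)$.
If $\G$ is semi-regular, then the converse holds.
\end{cor}

\begin{proof}
The map induced by $(\varphi\oplus\psi,X\oplus Y)$ is $\hphi\oplus\widehat\psi$, and $\Theta$ preserves $e_{11}$ and $e_{22}$.
Now apply Lemma~\ref{lemma: Matrix} to $\G$ and to $\widehat\G$.
\end{proof}

\begin{theorem}\label{thm: Groups}
Let $\alpha\colon G\curvearrowright A$ be a continuous action of a locally compact group on a \cstar-algebra.
Let $g\in G$ and let $\pi$ be a unitary representation of $G$.
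\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha$ is strongly approximately inner at $g$ if and only if $\ha$ has the Rokhlin property at $g$.
\item $\alpha$ has the Rokhlin property at $\pi$ if and only if $\ha$ is strongly approximately inner at $\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $[C_0(G)\mathrm C_r^*(G)]=\K(L^2(G))$, so Corollary~\ref{cor: Equivalence} applies.

(i): The corollary shows that $(\id,1)\sim(\theta,1)$ if and only if $(\id,1)\sim(\widehat\theta,1)$.
By Lemmas~\ref{lemma: Theta} and~\ref{lemma: ThetaDual}, these are the two conditions in question.

(ii): The Rokhlin property at $\pi$ says that the cocycle morphism \eqref{eq: PiMorphism} is approximately equivalent to $(1\otimes\id_A,1)$.
The maps induced by these two cocycle morphisms are $\delta_\pi$ and $1\otimes\id_B$, so the corollary gives the claim.
\end{proof}

\begin{rmk}\label{rmk: Character}
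A \emph{central character} of $\G$ is a unitary $\kappa$ in the centre of $\M(S)$ with $\Delta(\kappa)=\kappa\otimes\kappa$.
For any action $\alpha$, the pair $(\id_A,\kappa\otimes1)$ is a cocycle morphism.
It induces the dual automorphism $\ha_\kappa=\Ad(\kappa\otimes1)$ of $A\rtimes_\alpha\G$.
As for groups, we say that $\alpha$ has the \emph{Rokhlin property at $\kappa$} if $(\id_A,\kappa\otimes1)\sim(\id_A,1)$, and that $\ha_\kappa$ is \emph{strongly approximately inner} if $(\ha_\kappa,1)\sim(\id,1)$.
By Corollary~\ref{cor: Equivalence}, these conditions are equivalent when $\G$ is semi-regular.
\end{rmk}

\section{The role of semi-regularity}

\subsection{A converse to the duality theorem}

Without semi-regularity, there are almost translation invariant functions on $\G$ that are far from constant.

\begin{lemma}\label{lemma: Singular}
Suppose that $\G$ is not semi-regular, and let $\xi\in L$ be a unit vector.
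There is a bounded net $y$ in $S$ such that $\omega_\xi(y)\to0$, $\|y\xi\|\to1$, and $[y,s]\approx0$ for all $s\in\hS$.
\end{lemma}

\begin{proof}
\emph{Step 1.}
The irreducible \cstar-algebra $\mathcal D=[\tS\hS]$ does not contain $\K$, so $\mathcal D\cap\K=0$.
Hence $d+k\mapsto\omega_\xi(d)$ is a state on $\mathcal D+\K$ that vanishes on $\K$.
By Glimm's lemma \cite[11.2.1]{Dix}, there is a weakly null net of unit vectors $\xi_m$ with $\omega_{\xi_m}\to\omega_\xi$ pointwise on $\mathcal D$.
By Kadison transitivity, a finite-dimensional subspace $L_0\subseteq L$ has an orthonormal basis $d_1\xi,\dots,d_n\xi$ with $d_k\in\mathcal D$.
The operators $T_m=\sum_k(d_k\xi_m)(d_k\xi)^*$ tend weakly to zero and are asymptotically isometric on $L_0$.
If $d\in\mathcal D$ and $\eta,d\eta\in L_0$, then $[T_m,d]\eta=d'\xi_m$ for a fixed $d'\in\mathcal D$ with $d'\xi=0$, so $[T_m,d]\eta\to0$.
Letting $L_0$ increase, we obtain a bounded net $T$ in $\mathcal B(L)$ with
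\[
\omega_\xi(T)\to0,\qquad\|T\xi\|\to1,\qquad[T,d]\to0\text{ strongly for }d\in\mathcal D.
\]
Since $\K\otimes\mathcal D$ acts nondegenerately, $[1\otimes T,U]\to0$ strongly for every $U\in\M(\K\otimes\mathcal D)$.
This applies to $W$ and $Z^*W$.
Put
\[
z=(\omega_\xi\otimes\id)(V(T\otimes1)V^*)\in\M(S).
\]
By \eqref{eq: Kac}, we have $z-T\to0$ strongly.
Consequently, the net $r=\Delta(z)-1\otimes z=W^*[1\otimes z,W]$ tends strongly to zero.

\emph{Step 2.}
We show that $[z,s]c\approx0$ for $s\in\hS$ and $c\in[\hS S]$.
For $\eta\in L$, the positive net $b=(\omega_\eta\otimes\id)(r^*r)$ in $\M(S)$ tends to zero in the weak operator topology.
Let $f\in S$ and $s'=(\eta_1^*\otimes1)W(\eta_2\otimes1)$, where $\eta_1,\eta_2$ are unit vectors.
Then $s'^*bs'\leq(\omega_{\eta_2}\otimes\id)\Delta(b)$, so
\[
\|r(\eta\otimes s'f)\|^2=\|f^*s'^*bs'f\|\leq\|R^*(b\otimes1)R\|,\qquad R=V^*(\eta_2\otimes f).
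\]
As $V\in\M(\K\otimes S)$, the operator $R$ is a norm limit of finite sums $\sum\zeta_k\otimes f_k$ with $\zeta_k\in L$ and $f_k\in S$.
Hence the right side tends to zero.
Thus $[1\otimes z,W](\eta\otimes s'f)\approx0$, and slicing proves the claim.

\emph{Step 3.}
We show that $[z,s]f\approx0$ for $s\in\hS$ and $f\in S$.
Let $(c_l)$ be an approximate unit of $[\hS S]$.
By Step 2, we have $[z,s]fc_l\approx0$ for each $l$.
It therefore suffices to show that $[z,s]f(1-c_l)\to0$ uniformly along the net $z$.
This is clear for the term $zsf$.

For the term $szf$, we may take $s=(\eta_1^*\otimes1)W^*(\eta_2\otimes1)$.
Approximating $V^*(\xi\otimes f)$ as in Step 2, we see that $zf$ is uniformly approximated by finite sums of nets $(\xi^*\otimes1)V(T\zeta\otimes1)f'$, with fixed $\zeta\in L$ and $f'\in S$.
The identity $W_{23}^*V_{13}=V_{12}V_{13}W_{23}^*$ gives
\[
s(\xi^*\otimes1)V(T\zeta\otimes1)=(\xi^*\otimes\eta_1^*\otimes1)V_{12}V_{13}W_{23}^*(T\zeta\otimes\eta_2\otimes1).
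\]
Approximate the vector $V^*(\xi\otimes\eta_1)$ by a finite sum $\sum\mu_k\otimes\nu_k$.
The right side is then uniformly approximated by
\[
\sum_k(\mu_k^*\otimes1)V(T\zeta\otimes1)\,s_k,\qquad s_k=(\nu_k^*\otimes1)W^*(\eta_2\otimes1)\in\hS.
\]
Since $s_kf'(1-c_l)\to0$, the claim follows.

\emph{Step 4.}
If $(e_j)$ is an approximate unit of $S$ and $s\in\hS$, then $[e_j,s]$ is a bounded net in $[S\hS]$ that tends to zero strictly, and hence weakly.
By taking convex combinations, we find contractions $e\in S$ with $\|e\xi-\xi\|$ and $\|[e,s]\|$ as small as we like, for finitely many given $s$.
Since $[ze,s]=[z,s]e+z[e,s]$, the elements $y=ze$, with $z$ sufficiently far along its net, have the required properties.
\end{proof}

\begin{theorem}\label{thm: Necessity}
If $\G$ is not semi-regular, then there are a cocycle morphism and a directed set for which $\Theta$ is not surjective.
\end{theorem}

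\begin{proof}
We use the following facts from \cite{Kus01}.
Let $(A,\Delta_u)$ be the universal version of $(S,\Delta)$, with quotient map $\varrho\colon A\to S$ and counit $\varepsilon$.
Then $\alpha=(\varrho\otimes\id)\Delta_u$ is an action with $(\id\otimes\varepsilon)\alpha=\varrho$.
Moreover, $\alpha(a)=\mathcal V(\varrho(a)\otimes1)\mathcal V^*$, where the lift $\mathcal V\in\M(\K\otimes A)$ of $V$ is a unitary commuting with $\hS\otimes1$.
For coamenable $\G$, this is just the translation action on $S$.

Let $\varphi\colon\mathbb C\to\M(A)$ be the unital map and $X=1$.
The image of $\hphi$ is $\hS\otimes1$.
Lift the net $y$ of Lemma~\ref{lemma: Singular} to a bounded net $a$ in $A$.
Then $\alpha(a)=\mathcal V(y\otimes1)\mathcal V^*$ belongs to $E(\hphi,1)$.
Suppose that $\alpha(a)-\alpha(b)\in N(\hphi)$ for some $b\in E(\varphi,1)$.
Then $(y-\varrho(b))s\approx0$ for $s\in\hS$.
Applying $\id\otimes\varepsilon$ to $(\alpha(b)-1\otimes b)(f\otimes1)\approx0$ gives $(\varrho(b)-\varepsilon(b))f\approx0$ for $f\in S$.
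Hence $y-\varepsilon(b)1\to0$ strongly on $L$.
This contradicts $\omega_\xi(y)\to0$ and $\|y\xi\|\to1$.
\end{proof}

\subsection{Failure of the Rokhlin duality}

Fix an infinite set $\mathcal P$ of odd primes such that the numbers $c_p=(p-1)^{-1/2}$, $p\in\mathcal P$, are summable.
Let $\mathbb A$ be the restricted product of the fields $\Q_p$, $p\in\mathcal P$, with respect to $\Z_p$.
Its group of units $\mathbb A^\times$ is conull.
The stabilisers of $1$ and $0$ in the affine group of $\mathbb A$ form a matched pair \cite[Section 4]{BSV03}.
We let $\G$ be their bicrossed product, with the opposite comultiplication.

By \cite[Definition 3.3, (3.2) and Proposition 3.6]{BSV03}, this quantum group has the following description.
Let $H=L^2(\mathbb A)$, on which functions act by multiplication and $\mathbb A^\times$ acts by dilations.
Then
\[
L^\infty(\G)=L^\infty(\mathbb A)\rtimes\mathbb A^\times=\mathcal B(H),\qquad S=C_0(\mathbb A)\rtimes\mathbb A^\times.
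\]
The map $\Delta$ sends a function $f$ to $f(x_1+x_2-x_1x_2)$.
It sends dilation by $a$ to the unitary induced by the transformation
\[
(x_1,x_2)\mapsto\Big(\frac{a(1-x_2)}{1-ax_2}\,x_1,\ ax_2\Big).
\]
Here and below, unitaries are induced by pushing forward.
Equivalently, $\Delta(T)=U^*(T\otimes1)U$, where $U=U_2U_1$ and $U_1,U_2$ are induced by
\begin{equation}\label{eq: Shears}
(x_1,x_2)\mapsto\Big(x_2,\ \frac{1-x_2}{x_2}\,x_1\Big)\qquad\text{and}\qquad(x,t)\mapsto((1+t)x,\ t).
\end{equation}
As $\mathbb A^\times$ is abelian, $S$ equals its universal version \cite[Proposition 3.7]{BSV03}, so it has a counit $\varepsilon$.
The same formulas over $\Q_p$ define a quantum group $\G_p$, whose data we mark with the index $p$.
Each $\G_p$ is a direct factor of $\G$.

Fix $p$, and let $\xi_n\in H_p$ be the normalised indicator function of $p^n\Z_p^\times$.
Let $P$, $e_p$ and $q_p$ be the projections onto the closed spans of the $\xi_n$ with $n\in\Z$, $n\geq0$ and $n\geq-1$, respectively.
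Then $P$ is the average of the dilations by $\Z_p^\times$.
Hence $S_p$ contains the elements
\[
e_p=1_{\Z_p}P,\qquad q_p=1_{p^{-1}\Z_p}P,\qquad y_p=\xi_0\xi_{-1}^*+\xi_{-1}\xi_0^*.
\]
Write $\omega_p=\omega_{\xi_0}$, and put $\Phi_p=(\omega_p\otimes\id)\Delta_p$ and $r_p=(\omega_p\otimes\id)(W_p)$.

\begin{lemma}\label{lemma: Local}
Each of the following has norm at most $8c_p$:
\[
\Delta_p(q_p)(e_p\otimes1)-e_p\otimes q_p,\quad \Phi_p(y_p)-y_p,\quad\Phi_p(q_p-y_p^2),\quad r_p^2-r_p.
\]
Moreover, as operators on $L^2(\G_p)$, we have $\|[y_p,r_p]\|\to0$ and $\|(q_p-y_p^2)r_p\|\to0$ as $p\to\infty$.
\end{lemma}

\begin{proof}
We work over $\Q_p$ and omit the index $p$ from operators.
Define $U_1'$ by replacing the factor $(1-x_2)/x_2$ in \eqref{eq: Shears} by $1$ when $x_2\in1+p\Z_p$.
Define $U_2'$ by replacing the factor $1+t$ by $1$ when $t\in-1+p\Z_p$.
Computing valuations gives
\[
U_1'(\xi_n\otimes\xi_j)=\xi_j\otimes\xi_{n-\max(j,0)},\qquad U_2'(\xi_j\otimes\xi_m)=\xi_{j+\min(m,0)}\otimes\xi_m.
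\]
Thus $U_1'$ and $U_2'$ commute with $P\otimes P$, and $U'=U_2'U_1'$ satisfies
\begin{equation}\label{eq: Tropical}
U'(\xi_n\otimes\xi_j)=\xi_{\min(n,j)}\otimes\xi_{n-\max(j,0)}\qquad(n\geq0).
\end{equation}
Since $\|1_{\pm1+p\Z_p}P\|=c_p$, we have $\|(U_k-U_k')(P\otimes P)\|\leq2c_p$ for $k=1,2$.
The same bound holds with $U_k^*-U_k'^*=U_k^*(U_k'-U_k)U_k'^*$ in place of $U_k-U_k'$.
Hence $(U-U')(P\otimes P)$ and $(U^*-U'^*)(P\otimes P)$ have norm at most $4c_p$.

Dilations commute with $P$, so $U_1(P\otimes1)=(1\otimes P)U_1$ and $U_2$ commutes with $P\otimes1$.
Therefore $(P\otimes1)U(P\otimes1)=U_2(P\otimes P)U_1$, which is within $4c_p$ of $U'(P\otimes P)$.
For every contraction $T=PTP$, we conclude that
\[
\|\Delta(T)(P\otimes1)-U'^*(T\otimes1)U'(P\otimes P)\|\leq8c_p.
\]
By \eqref{eq: Tropical}, we have $U'^*(q\otimes1)U'(e\otimes P)=e\otimes q$, which gives the first estimate.
Next, $U'(\xi_0\otimes\xi_j)$ equals $\xi_j\otimes\xi_0$ for $j\leq0$ and $\xi_0\otimes\xi_{-j}$ for $j>0$.
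Hence $(\omega\otimes\id)(U'^*(T\otimes1)U'(P\otimes P))$ equals $y$ for $T=y$.
It equals $0$ for $T=q-y^2$, which is the projection onto the span of the $\xi_n$ with $n\geq1$.
This gives the next two estimates.
Finally, $U'$ fixes $\xi_0\otimes\xi_0$, so $\|(\omega\otimes\omega)\Delta-\omega\|\leq8c_p$.
As $r^2=((\omega\otimes\omega)\Delta\otimes\id)(W)$, the fourth estimate follows.

Now let $p\to\infty$.
A contractive idempotent in a \cstar-algebra is a projection, so $r^2\approx r$ implies $r\approx r^*$.
Represent the first leg of $W$ on $H_p$.
Then
\[
\|W(\xi_0\otimes r)-\xi_0\otimes r\|^2=\|r^*(2-r-r^*)r\|\to0.
\]
For every bounded sequence $T=(T_p)$ with $T_p\in S_p$, it follows that
\[
\Phi(T)r=(\xi_0^*\otimes1)W^*(1\otimes T)W(\xi_0\otimes r)\approx r^*Tr.
\]
Taking $T=y$ gives $yr\approx r^*yr$.
The right side is self-adjoint, so $yr\approx ry$.
Taking $T=q-y^2$ gives $r^*(q-y^2)r\approx0$, so $(q-y^2)r\approx0$.
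\end{proof}

\begin{theorem}\label{thm: Counterexample}
Let $\kappa$ be the sign character of $\Z/2\Z$, viewed as a central character of $\G\times\Z/2\Z$.
There is an injective action $\alpha$ of $\G\times\Z/2\Z$ on a separable \cstar-algebra such that $\ha_\kappa$ is strongly approximately inner, but $\alpha$ does not have the Rokhlin property at $\kappa$.
\end{theorem}

\begin{proof}
\emph{The action.}
Since $\sum1/p<\infty$, the space $H$ is the infinite tensor product of the $H_p$ along the vectors $\xi_0$.
The algebra $S$ is the closed span of the tensors $\bigotimes_pa_p$ with $a_p\in S_p$ and $a_p=e_p$ for almost all $p$.
Define $A\subseteq\mathcal B(H)$ in the same way, with $q_p$ in place of $e_p$.
Since $q_pe_p=e_p$, we have $[AS]=S$.
Hence $\M(A)\subseteq\M(S)$, and $\varepsilon$ restricts to a nonzero character of $A$.

For a finite set $Q\subseteq\mathcal P$, put $S_Q=\bigotimes_{p\in Q}S_p$, $e^Q=\bigotimes_{p\notin Q}e_p$ and $q^Q=\bigotimes_{p\notin Q}q_p$.
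The density condition for $\prod_{p\in Q}\G_p$ gives, after reordering the factors,
\[
[\Delta(S_Q\otimes q^Q)((S_Q\otimes e^Q)\otimes1)]=(S_Q\otimes S_Q)\otimes\Delta(q^Q)(e^Q\otimes1).
\]
By Lemma~\ref{lemma: Local} and normality of $\Delta$, the last factor is within $8\sum_{p\notin Q}c_p$ of $e^Q\otimes q^Q$.
The spaces on the left increase with $Q$, and so do the spaces $(S_Q\otimes e^Q)\otimes(S_Q\otimes q^Q)$.
Their closed unions therefore coincide, that is, $[\Delta(A)(S\otimes1)]=S\otimes A$.
So $\Delta$ restricts to an injective action of $\G$ on $A$.

Let $\chi(x)=\prod_p(-1)^{v_p(x_p)}$, where $v_p$ is the $p$-adic valuation.
This is a continuous character of $\mathbb A^\times$, so it is defined almost everywhere on $\mathbb A$.
The automorphism $\sigma=\Ad(\chi)$ of $\mathcal B(H)$ preserves each $S_p$ and fixes $e_p$ and $q_p$.
Hence it preserves $S$ and $A$.
Also $\sigma(y_p)=-y_p$.
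By \eqref{eq: Shears}, $U(1\otimes\chi)U^*$ is multiplication by $\chi(x)\chi(1+t)$.
It follows that $(\id\otimes\sigma)\Delta=\Delta\sigma$.
Thus $\alpha=(\Delta,\Delta\sigma)$ is an action of $\G\times\Z/2\Z$ on $A$.

\emph{The dual automorphism is strongly approximately inner.}
Regard $y_p$ as a multiplier of $A$, acting in the $p$-th factor.
Let $a\in A$ be one of the spanning tensors.
Let $s=(\nu\otimes\id)(W)$, where $\nu$ is a product of normal functionals, almost all equal to $\omega_p$.
Such elements $s$ span a dense subspace of $\hS$.
For all large $p$, splitting off the $p$-th factor gives $a=q_p\otimes a'$ and $s=r_p\otimes s'$, where $\|a'\|=\|a\|$ and $\|s'\|\leq\|\nu\|$.
By Lemma~\ref{lemma: Local}, as $p\to\infty$,
\[
[y_p,a]\to0,\qquad[y_p,s]\to0,\qquad(1-y_p^2)as\to0
\]
in the norm of $\mathcal B(L^2(\G))$.
These relations extend to all $a\in A$ and $s\in\hS$.

Put $x_p=\alpha(y_p)=(\Delta(y_p),-\Delta(y_p))$.
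By \eqref{eq: VZ}, the self-adjoint sequence $(x_p)$ approximately commutes with $\alpha(A)$ and $\hS\otimes1$, and it is approximately unitary on the crossed product.
It is fixed by the dual action.
It anticommutes with the canonical unitary of $\Z/2\Z$, because $\sigma(y_p)=-y_p$.
The automorphism $\ha_\kappa$ negates this unitary and fixes $\alpha(A)$ and $\hS\otimes1$.
Hence $(x_p)$ witnesses $(\ha_\kappa,1)\sim(\id,1)$.

\emph{The Rokhlin property fails.}
Suppose that a net $u$ in $\M(A)$ witnesses the Rokhlin property at $\kappa$.
Then $|\varepsilon(u)|\to1$, and for $f\in S$ and $a\in A$,
\[
(\Delta(u)-1\otimes u)(f\otimes a)\approx0,\qquad(\Delta(\sigma(u))+1\otimes u)(f\otimes a)\approx0.
\]
Choose $a$ with $\varepsilon(a)=1$ and apply $\id\otimes\varepsilon$.
This gives $uf\approx\varepsilon(u)f$ and $\sigma(u)f\approx-\varepsilon(u)f$ for all $f\in S$.
Applying $\sigma$ to the first relation gives $\sigma(u)f\approx\varepsilon(u)f$ for all $f\in S$.
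Hence $\varepsilon(u)\to0$, a contradiction.
\end{proof}

\end{document}
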